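\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cantor}{\{0,1\}^{\N}}
\newcommand{\Baire}{\N^{\N}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\XC}{\mathrm{XC}}
\newcommand{\aouc}{\mathrm{AoUC}}
\newcommand{\Sort}{\mathrm{Sort}}
\newcommand{\fc}[1]{\mathrm{C}_{\sharp\leq #1}}
\newcommand{\leqW}{\leq_{\mathrm{W}}}
\newcommand{\nleqW}{\nleq_{\mathrm{W}}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\upto}{{\upharpoonright}}
\newcommand{\ep}{\varepsilon}

\title{Convex choice, finite choice and sorting via Baire category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
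\maketitle

\begin{abstract}
Kihara and Pauly showed that the Weihrauch reductions
$\fc{i+1}\leqW\XC_j\leqW\Sort_{k+1}$ between finite choice, convex choice and
sorting hold exactly when $i\leq j\leq k$. We give a short proof in which an
induction based on the Baire category theorem replaces their priority
construction and their use of the recursion theorem. The same induction yields
their theorem $\XC_1\star\aouc\nleqW\XC_k$, without any estimates of measure.
Their remaining main result, $\XC_2\nleqW\XC_1\times\XC_1$, follows from
compactness and the pigeonhole principle.
\end{abstract}

\section{Introduction}

Weihrauch reducibility compares mathematical problems by their uniform
computational content, and restrictions of closed choice supply many of its
standard degrees \cite{BGP}. Le Roux and Pauly \cite{LP} found that choosing one
of at most $n+1$ points can be done by convex choice in dimension $n$, and not in
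any lower dimension. Kihara and Pauly \cite{KP} placed a third hierarchy above
these two, that of sorting infinite sequences, and proved that all three match
level by level. They also showed that convex choice in the plane is stronger than
two parallel uses of convex choice on the line. Answering a question from
\cite{LP}, they proved that no dimension suffices for two consecutive uses.

We reprove these three results. The difficult part of the first is
$\fc{k+1}\nleqW\Sort_k$. In \cite{KP} a counterexample to a supposed reduction is
built by $k$ strategies that injure one another, and is fed back into the
reduction by Kleene's recursion theorem. The result on consecutive uses is proved
there by a second, longer construction, which drives down lower-dimensional
Lebesgue measures of parts of a convex set.

Our starting point is that the counterexamples need not be computable. We attach
to each problem a number, its \emph{height}, which is monotone under reductions.
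The upper bounds on height come from the least letter that recurs in a sequence
and from the dimension of a convex set. A single lower bound then gives both
separations. In its proof, the Baire category theorem fixes the behaviour of the
opponent before we act against it, so no action has to be undone.

Baire category was used to separate choice principles by Brattka and Gherardi
\cite{BG} and in the closed fractal absorption theorem of \cite{LP}. Our lower
bound iterates that argument. Between two iterations we split a set and delete
one half, which is the move made by an individual strategy in \cite{KP}. Further
debts are noted where they arise. We assume only basic facts of computable
analysis, and use no result of \cite{KP} or \cite{LP}.

\paragraph*{Structure of the paper}
Section~\ref{sec:background} fixes representations, and
Section~\ref{sec:principles} defines the problems and states the main theorem.
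The lower bound is proved in Section~\ref{sec:baire} and the main theorem in
Section~\ref{sec:sort}. Section~\ref{sec:triangles} deals with parallel uses of
convex choice, and Section~\ref{sec:composition} with consecutive uses.

\section{Background on Weihrauch reducibility}
\label{sec:background}

A \emph{problem} is a partial multivalued function between represented spaces;
see \cite{BGP,P}.

\begin{definition}
We write $f\leqW g$ if there are computable partial maps $H,K$ with the following
property. Whenever $p$ names an instance of $f$, then $H(p)$ names an instance of
$g$, and for every name $z$ of a solution to the latter, $K(p,z)$ names a
solution to the former.
\end{definition}

The product $f\times g$ asks for solutions to an instance of each problem, and
$f^m$ is the $m$-fold product. About the compositional product \cite{BP} we only
need that $f_1\circ g_1\leqW f\star g$ whenever $f_1\leqW f$ and $g_1\leqW g$.

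Closed sets are given by negative information. In computably compact computable
metric spaces, we can compute intersections of closed sets, their images and
preimages under computable maps, and the map $x\mapsto\{x\}$ together with its
inverse \cite{P}.

The following form of the negative representation, equivalent to the usual one,
is convenient. Let $\mathbf X$ be $\Cantor$, a cube $[0,1]^k$, or a finite
discrete space. Its \emph{basic sets} are the empty set and, respectively, the
cylinders, the closed rational boxes, or the singletons. A \emph{name} of a
closed set $A$ is an infinite list of basic sets that are disjoint from $A$ and
whose interiors in $\mathbf X$ cover $\mathbf X\setminus A$. For a finite list
$w$, let $O_w$ be the open set left after removing its entries from $\mathbf X$.
Two facts will be used throughout.
\begin{itemize}
\item[(N1)] A closed set $A$ has a name extending $w$ iff $A\subseteq O_w$. In
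that case $wp$ names $A$ whenever $p$ does. In particular, if $B\subseteq A$ is
closed, then every name of $A$ is a limit of names of $B$.
\item[(N2)] For closed $C$, meeting $C$ is a closed condition on names. Indeed,
if $A\cap C=\emptyset$, then finitely many entries of any name of $A$ cover $C$.
\end{itemize}
We name a point $y$ of a cube by the names of $\{y\}$, which is again equivalent
to the usual representation. A sequence over a finite alphabet is its own name.

\section{The principles and the main theorem}
\label{sec:principles}

\begin{definition}
Closed choice $\C_{\mathbf X}$ asks for a point of a given non-empty closed
subset of $\mathbf X$. We consider three restrictions:
\begin{itemize}
\item $\fc{n}$ is $\C_{\Cantor}$ for sets with at most $n$ points;
\item $\XC_n$ is $\C_{[0,1]^n}$ for convex sets;
\item $\aouc$ is $\C_{\Cantor}$ for sets that are singletons or the whole space.
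\end{itemize}
\end{definition}

\begin{definition}[\cite{NP,BHK}]
The function $\Sort_{k+1}$ maps $\alpha\in\{0,\dots,k\}^\omega$ to
$0^{c_0}\cdots(u-1)^{c_{u-1}}u^\omega$. Here $u$ is the least letter occurring
infinitely often in $\alpha$, and $c_j$ counts the occurrences of $j$.
\end{definition}

\begin{theorem}[Kihara and Pauly \cite{KP}]
\label{thm:main}
For all $i,j,k\in\N$,
\[
\fc{i+1}\leqW\XC_j\iff i\leq j,
\qquad
\XC_j\leqW\Sort_{k+1}\iff j\leq k.
\]
Moreover, $\fc{k+1}\nleqW\Sort_k$ for all $k\geq1$.
\end{theorem}

The other two main results of \cite{KP} are Theorems~\ref{thm:triangles}
and~\ref{thm:composition} below. All our separations use only the continuity of
$H$ and $K$.

\section{Proving separations via Baire category}
\label{sec:baire}

\begin{definition}
A \emph{guess} for a problem $f$ is a pair $(F,\phi)$, where $F$ is relatively
closed in the set of names of instances and $\phi:\subseteq\Baire\to\Baire$ is
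continuous. It \emph{applies} to $p$ if $p\in F$. It is \emph{correct} at $p$ if
$\phi(p)$ is defined and names a solution to the instance named by $p$.

The \emph{height} $\hgt(f)$ is the least $k$ for which there are countably many
guesses, each with a \emph{rank} in $\{0,\dots,k\}$, such that for every name $p$
of an instance:
\begin{quote}
some guess applies to $p$, and among the guesses that apply, all those of highest
rank are correct at $p$.
\end{quote}
If there is no such $k$, then $\hgt(f)=\infty$.
\end{definition}

Height $0$ is the familiar notion of piecewise continuity on countably many
closed sets \cite{PdB}.

\begin{lemma}
\label{lem:monotone}
If $f\leqW g$, then $\hgt(f)\leq\hgt(g)$.
\end{lemma}

\begin{proof}
Restrict $H$ to the names of instances of $f$. Replace each guess $(F,\phi)$ for
$g$ by $\bigl(H^{-1}(F),\,p\mapsto K(p,\phi(H(p)))\bigr)$, keeping its rank.
\end{proof}

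Theorem~\ref{thm:main} needs only the case $m=1$ of the following bound.

\begin{theorem}
\label{thm:lower}
$\hgt(\fc{n_1+1}\times\dots\times\fc{n_m+1})\geq n_1+\dots+n_m$.
\end{theorem}

\begin{proof}
Put $N=n_1+\dots+n_m$. A list of basic sets names an instance of $\fc{n}$ iff
$O_w\neq\emptyset$ for all its prefixes $w$ and, for each $\ell$, one of these
sets $O_w$ meets at most $n$ cylinders of length $\ell$. This is a $G_\delta$
property. So the names $p=(p_1,\dots,p_m)$ of instances of the product form a
Polish space $X$.

A \emph{condition} specifies, for each $i$, a finite list $w_i$ and a partition
$\mathcal U_i$ of $\Cantor$ into at most $n_i+1$ clopen pieces, all of which meet
$O_{w_i}$. Its \emph{cost} is $\sum_i(|\mathcal U_i|-1)$. We use the same letter
for a condition and for the set
\[
D=\{p\in X: \text{each $p_i$ extends $w_i$ and names a set meeting every piece of
$\mathcal U_i$}\}.
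\]
This set is closed in $X$ by (N2). It is non-empty by (N1), as we can pick one
point of $O_{w_i}$ from each piece. Lengthening the lists along some $p\in D$
gives conditions of the same cost, and these form a neighbourhood basis of $p$
in $D$.

\medskip\noindent
\textbf{Claim.} Given a condition $D$ of cost $c<N$ and a guess $(F,\phi)$, there
is a condition $D'\subseteq D$ of cost at most $c+1$ on which the guess is
nowhere correct.

\medskip
Since $c<N$, there is an $i$ with $|\mathcal U_i|\leq n_i$. Let
$\phi_i(p)\in\Cantor$ be the $i$-th point named by $\phi(p)$, when there is one.
If $\phi_i$ is nowhere defined on $D$, take $D'=D$. Otherwise use continuity to
lengthen the lists so that $\phi_i(D)\subseteq U$ for a single piece
$U\in\mathcal U_i$. Split $U$ into two clopen sets $U_0,U_1$ that both meet
$O_{w_i}$. This gives a condition $E\subseteq D$ of cost $c+1$. If $\phi_i$ is
nowhere defined on $E$, take $D'=E$.

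Otherwise there is $q\in E$ with, say, $\phi_i(q)\in U_0$. Return to the unsplit
partition, and lengthen the lists along $q$ until all values of $\phi_i$ on the
condition lie in $U_0$. Then append to $w_i$ finitely many cylinders with union
$U_0$. The set named by $q_i$ meets $U_1$ and all pieces other than $U$, so
$O_{w_i}$ still meets every piece. We have obtained a condition $D'\subseteq D$
of cost $c$ on which the $i$-th set avoids $U_0$, while all values of $\phi_i$
lie in $U_0$. This proves the claim.

\medskip
Now take any family of ranked guesses as in the definition of height. We show by
induction on $j\leq N$ that some condition of cost at most $j$ is covered by the
sets $F$ of the guesses of rank at least $j$. For $j=0$, take $X$. Suppose that
$D$ is such a condition for some $j<N$. By the Baire category theorem, we can
lengthen its lists so that $D\subseteq F$ for a single guess $(F,\phi)$ of rank
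at least $j$. On the condition $D'$ provided by the claim, this guess always
applies and is never correct. Hence a guess of higher rank applies to each point
of $D'$, which completes the induction. As conditions are non-empty, some guess
has rank at least $N$.
\end{proof}

\section{Finite choice, convex choice and sorting}
\label{sec:sort}

\subsection{The reductions}

The first reduction is due to Le Roux and Pauly \cite[Corollary 3.24]{LP}, who
pass to a convex hull and then recover one of its vertices. We do the same with
the classical moment curve, for which the recovery is immediate.

\begin{proposition}
\label{prop:finiteconvex}
$\fc{n+1}\leqW\XC_n$.
\end{proposition}

\begin{proof}
Let $M$ be the computably compact space of probability measures on $\Cantor$,
each given by the masses of the cylinders. Fix a computable injection
$c:\Cantor\to[0,1]$, and define a computable affine map $b:M\to[0,1]^n$ by
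$b(\mu)=(\int c\,d\mu,\dots,\int c^n\,d\mu)$.

From an instance $A$ we compute the closed set $M_A=\{\mu:\mu(A)=1\}$, since
$\mu\notin M_A$ iff some cylinder listed in the name of $A$ has positive mass.
Apply $\XC_n$ to the convex set $b(M_A)$, and let $y$ be the result. As
$|A|\leq n+1$, the Vandermonde determinant shows that $b$ is injective on $M_A$.
So $M_A\cap b^{-1}(y)$ is a singleton $\{\mu\}$, and we can compute $\mu$.
Starting from $\Cantor$, repeatedly search for a half of the current cylinder
that has positive mass. These cylinders converge to a point of $A$.
\end{proof}

For the second reduction we keep the method of \cite{KP}, which is to slice by
rational hyperplanes. The case $n=1$ goes back to \cite{BHK}.

\begin{proposition}
\label{prop:convexsort}
$\XC_n\leqW\Sort_{n+1}$.
\end{proposition}

\begin{proof}
To each $\sigma\in\N^{\leq n}$ assign a slice $L_\sigma$ of $[0,1]^n$, obtained
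by fixing $|\sigma|$ coordinates at rational values. Do this effectively, so that
$L_{\sigma0},L_{\sigma1},\dots$ run through all ways of fixing one more
coordinate of $L_\sigma$. Given an instance $P$, we can enumerate the complement
of the tree $S=\{\sigma:P\cap L_\sigma\neq\emptyset\}$, removing finitely many
nodes at each stage. If $\sigma$ is a leaf of $S$, then $P\cap L_\sigma$ is a
singleton, because a segment joining two of its points would meet some
$L_{\sigma j}$.

Let $\sigma_s$ be the lexicographically least element of $\N^n$ none of whose
prefixes has been removed by stage $s$. This sequence is non-decreasing. Let
$\alpha(s)$ be the length of the longest common prefix of $\sigma_s$ and
$\sigma_{s+1}$, and let $u$ be the least letter occurring infinitely often in
$\alpha$. Then $\sigma_s\upto u$ is eventually equal to some $\sigma\in S$. If
$u<n$, then $\sigma_s(u)\to\infty$, so every child of $\sigma$ gets removed. In
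either case $\sigma$ is a leaf.

The sequence $\Sort_{n+1}(\alpha)$ contains a letter $\geq j$ iff $j\leq u$. On
reading such a letter we learn how many letters $<j$ occur in $\alpha$. We can
then find a stage $s$ beyond the last of them, and obtain
$\sigma\upto j=\sigma_s\upto j$. Thus we can enumerate the prefixes of $\sigma$.
Intersecting $P$ with their slices as they appear, we compute the closed set
$P\cap L_\sigma$, and hence its only point.
\end{proof}

\subsection{The separations}

\begin{proposition}
\label{prop:sortheight}
$\hgt(\Sort_{k+1})\leq k$.
\end{proposition}

\begin{proof}
For each word $w$ and each letter $u$, take the guess of rank $u$ with
$F=w\{u,\dots,k\}^\omega$ and with constant value $\Sort_{k+1}(wu^\omega)$. The
highest rank of a guess applying to $\alpha$ is the least letter that occurs
infinitely often in $\alpha$. Every applicable guess of that rank is correct.
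\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:monotone}, Theorem~\ref{thm:lower} and the three propositions,
\[
n\leq\hgt(\fc{n+1})\leq\hgt(\XC_n)\leq\hgt(\Sort_{n+1})\leq n.
\]
So all three problems have height $n$, and Lemma~\ref{lem:monotone} gives all the
asserted non-reductions. For $i\leq j\leq k$ we have
$\fc{i+1}\leqW\fc{j+1}\leqW\XC_j\leqW\Sort_{j+1}\leqW\Sort_{k+1}$, where the
outer two reductions are restrictions.
\end{proof}

\section{Triangles and rectangles}
\label{sec:triangles}

This section and the next share an observation about limits. A similar argument
appears in the proof of the large radius principle of \cite{LP}. Suppose that
$H,K$ reduce a problem with solutions in a computable metric space to a
restriction of $\C_{[0,1]^k}$. Write $P(p)$ for the set named by $H(p)$. For
$y\in P(p)$, an \emph{answer at $(p,y)$} is a solution named by $K(p,z)$ for some
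name $z$ of $y$.

\begin{lemma}
\label{lem:limit}
Let $p_n\to p$ be names of instances, and let $y_n\in P(p_n)$ converge to $y$.
Then $y\in P(p)$, and every answer at $(p,y)$ is a limit of answers at
$(p_n,y_n)$.
\end{lemma}

\begin{proof}
By (N2), $P(p)$ meets every closed neighbourhood of $y$, and so contains $y$. Let
$z$ name $y$. For each prefix $v$ of $z$, almost all $y_n$ lie in $O_v$. By (N1),
the $y_n$ have names $z_n\to z$, and then $K(p_n,z_n)\to K(p,z)$.
\end{proof}

Let $\mathfrak T$ be the class of closed triangles in $[0,1]^2$, with segments
and points included. By tilting one edge of a triangle, we can keep any one of
five suitable points and lose the other four. An axis-parallel rectangle has too
few sides to imitate this away from its corners.

\begin{theorem}[Kihara and Pauly \cite{KP}]
\label{thm:triangles}
$\XC_2|_{\mathfrak T}\nleqW\XC_1\times\XC_1$. In particular,
$\XC_2\nleqW\XC_1\times\XC_1$.
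\end{theorem}

\begin{proof}
Suppose there is a reduction. We may take it to assign to each name $q$ of a
triangle a rectangle $P(q)=[a_1,b_1]\times[a_2,b_2]$, possibly degenerate. Call
these four numbers its \emph{bounds}. By (N2), the $b_\ell$ are upper and the
$a_\ell$ lower semicontinuous in $q$. Distances are taken in the maximum norm.

\medskip\noindent
\textbf{Stable names.}
Call a name $p$ of a triangle $T$ \emph{stable} if $P(q)\to P(p)$ as $q\to p$
through names of triangles containing $T$. If $T\subseteq O_w$, then $w$ extends
to a stable name of $T$, by the usual argument for semicontinuous functions.
Namely, among the names extending $w$ of triangles containing $T$, take one at
which $b_1$ exceeds its infimum by less than $\delta$. Replace $w$ by a long
prefix of it. Then $b_1$ varies by at most $\delta$ on the remaining names, and
still $T\subseteq O_w$. Treat all four bounds in this way for
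$\delta=1,\frac12,\frac13,\dots$, and between the steps append the entries of a
fixed name of $T$.

Among all stable names of non-degenerate triangles in $(0,1)^2$, choose $p$ with
$\dim P(p)$ maximal, and let $T$ be its triangle. For each corner $c$ of $P(p)$,
fix an answer at $(p,c)$. Choose a closed ball $B$ that avoids these answers and
is centred at a point $x$ in the relative interior of an edge of $T$. For small
$\ep>0$ and a long prefix $w$ of $p$, we have:
\begin{enumerate}
\item[(a)] every side of $P(p)$ of positive length is longer than $2\ep$;
\item[(b)] if $q$ extends $w$ and names a triangle containing $T$, then the
bounds of $P(q)$ are within $\ep$ of those of $P(p)$;
\item[(c)] for such $q$, if $y\in P(q)$ is within $\ep$ of a corner of $P(p)$,
then some answer at $(q,y)$ lies outside $B$.
\end{enumerate}
Here (b) is stability, and (c) follows from Lemma~\ref{lem:limit}. Take a
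triangle $T'\subseteq O_w\cap(0,1)^2$ with $T$ in its interior, and fix a stable
name $q$ of $T'$ extending $w$. By (a), (b) and maximality, $P(q)$ is degenerate
in exactly the same coordinates as $P(p)$.

\medskip\noindent
\textbf{Five points.}
Use affine coordinates $(s,t)$ in which $x=(0,0)$, its edge lies in
$[-1,1]\times\{0\}$, and $T$ lies below that edge. Take distinct $s_1,\dots,s_5$
close to $0$, and then a small $\eta>0$. Let $x_i$ be the point over $s_i$ on the
parabola $t=\eta(1+s^2)$. Obtain $T_i$ from $T$ by replacing the line $t=0$ with
the tangent $t=\eta(1+2s_is-s_i^2)$ at $x_i$. Then $T\subseteq T_i\subseteq T'$
and $x_i\in B$, and $x_j\in T_i$ iff $i=j$.

Every name $r$ of $T_i$ is a limit of names of $\{x_i\}$. By compactness and
Lemma~\ref{lem:limit}, there is therefore a point $y\in P(r)$ such that $x_i$ is
the only answer at $(r,y)$. Let $r\to q$ through names of $T_i$ extending $w$.
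Along a subsequence, these points converge to some $y_i$ and the rectangles
$P(r)$ converge to a rectangle $R_i$. By Lemma~\ref{lem:limit} again,
$y_i\in R_i\subseteq P(q)$, the only answer at $(q,y_i)$ is $x_i$, and all
answers at $(q,y)$ with $y\in R_i$ lie in $T_i$. Hence
\[
y_j\in R_i\iff i=j .
\]
By (b), the bounds of each $R_i$ are within $\ep$ of those of $P(p)$. By (c), no
$y_j$ is within $\ep$ of a corner of $P(p)$.

\medskip\noindent
\textbf{Four sides.}
For $i\neq j$, the point $y_j$ violates some bound of $R_i$. It respects the
corresponding bound of $R_j$, so its coordinate is within $\ep$ of that bound of
$P(p)$.

Suppose that $P(p)$, and hence $P(q)$, is degenerate in some coordinate. Then
$y_1$ can violate a bound of $R_2$ only in the other coordinate. This puts $y_1$
within $\ep$ of a corner of $P(p)$, which is impossible.

So $P(p)$ is non-degenerate. By (a), and since it avoids the corners, each $y_j$
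is within $\ep$ of only one bound of $P(p)$. It must violate that same bound of
every $R_i$ with $i\neq j$. Two of the five points, $y_i$ and $y_j$, share their
bound, say the top one. Then $y_j$ lies strictly above $R_i\ni y_i$, and $y_i$
lies strictly above $R_j\ni y_j$, a contradiction.
\end{proof}

\section{Compositions of convex choice}
\label{sec:composition}

As in \cite{KP}, we present a supposed reduction with several intervals and do
not tell it which one matters. Its convex set must then contain points serving
each of them. We show that this would make the height of a product of copies of
$\XC_1$ too small.

\begin{theorem}[Kihara and Pauly \cite{KP}]
\label{thm:composition}
$\XC_1\star\aouc\nleqW\XC_k$ for every $k\in\N$.
\end{theorem}

\begin{proof}
Consider the following problem $Z$. An instance consists of non-empty closed
intervals $J_0,\dots,J_k\subseteq[0,1]$ and a closed set
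$S\subseteq\{0,\dots,k\}$ that is a singleton or the whole set. A solution is a
pair $(i,t)$ with $i\in S$ and $t\in J_i$.

We have $Z\leqW\XC_1\star\aouc$. Indeed, give $\aouc$ the whole Cantor space, and
shrink it to $\{0^i1^\omega\}$ if $S$ is seen to be $\{i\}$. The number of leading
zeros of the result, capped at $k$, is some $i\in S$. Then apply $\XC_1$ to $J_i$.

Suppose that $H,K$ reduce $Z$ to $\XC_k$. We show that
$\hgt(\XC_1^{k+1})\leq k$. This contradicts Theorem~\ref{thm:lower}, since
$\fc{2}^{k+1}\leqW\XC_1^{k+1}$ by Proposition~\ref{prop:finiteconvex}.

Fix a name $e$ of $S=\{0,\dots,k\}$. Let $p$ range over names of instances
$(J_0,\dots,J_k)$ of $\XC_1^{k+1}$, and abbreviate $P(e,p)$ and $K((e,p),z)$ to
$P(p)$ and $K(p,z)$. Say that a pair $(w,v)$ of finite strings \emph{selects} $i$
if the solution named by $K(p,z)$ has first component $i$ whenever $p$ extends
$w$ and $z$ is a name extending $v$ of a point of $P(p)$. Its second component
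then lies in $J_i$.

\medskip\noindent
\textbf{The guesses.}
A guess of rank $d\leq k$ is specified by a string $w$, a projection
$\pi:\R^k\to\R^d$ onto $d$ of the coordinates and, for each $i\leq k$:
\begin{itemize}
\item a finite list $v_i$ such that $(w,v_i)$ selects $i$;
\item a closed rational box $B_i\subseteq O_{v_i}$;
\item a rational cube $Q_i\subseteq\R^d$ with non-empty interior, whose centre we
call $c_i$.
\end{itemize}
(For $d=0$, $Q_i$ is the single point of $\R^0$.) There are countably many such
choices. Put
\[
F=\{p: p\text{ extends }w\text{, and }Q_i\subseteq\pi(P(p)\cap B_i)
\text{ for all }i\leq k\}.
\]
This set is closed by (N2), as the inclusions say that $P(p)$ meets
$B_i\cap\pi^{-1}(c)$ for every $c\in Q_i$. The map $\phi$ computes from $p$ a
name $z_i$ of $P(p)\cap\pi^{-1}(c_i)$ for each $i$, and returns the second
components of the $K(p,v_iz_i)$.

If this guess applies to $p$, then $\pi$ maps the affine hull of $P(p)$ onto
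$\R^d$, so $d\leq\dim P(p)$. If equality holds, then $\pi$ is injective on that
hull. Hence $P(p)\cap\pi^{-1}(c_i)$ is a single point, and this point lies in
$B_i\subseteq O_{v_i}$. By (N1) it is named by $v_iz_i$, so the guess is correct
at $p$. It remains to prove the following.

\medskip\noindent
\textbf{To every $p$, a guess of rank $d=\dim P(p)$ applies.}
For each $i$, the name $e$ is a limit of names of $\{i\}$. By compactness and
Lemma~\ref{lem:limit}, there is a point $y_i\in P(p)$ at which every answer has
first component $i$. By continuity of $K$, there are a prefix $w$ of $p$ and
prefixes $v_i$ of names of the $y_i$ such that $(w,v_i)$ selects $i$. Let
$B_i\subseteq O_{v_i}$ be a closed rational box that is a neighbourhood of $y_i$
in $[0,1]^k$. By convexity, $P(p)\cap B_i$ has the same affine hull as $P(p)$.
Choose a projection $\pi$ onto $d$ coordinates that is injective on this hull.
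Each $\pi(P(p)\cap B_i)$ is then a $d$-dimensional convex subset of $\R^d$, and
so contains a cube $Q_i$ as required.
\end{proof}

The proof used $\aouc$ only to choose among $k+1$ indices, so it also shows that
$\XC_1\star\C_{\{0,\dots,k\}}\nleqW\XC_k$.

\begin{thebibliography}{9}

\bibitem{BG}
V.~Brattka and G.~Gherardi.
Effective choice and boundedness principles in computable analysis.
\emph{Bulletin of Symbolic Logic} 17(1):73--117, 2011.

\bibitem{BGP}
V.~Brattka, G.~Gherardi and A.~Pauly.
Weihrauch complexity in computable analysis.
In \emph{Handbook of Computability and Complexity in Analysis}, Springer, 2021.
arXiv:1707.03202.

\bibitem{BHK}
V.~Brattka, R.~H\"olzl and R.~Kuyper.
Monte Carlo computability.
In \emph{STACS 2017}, LIPIcs 66, 2017.

\bibitem{BP}
V.~Brattka and A.~Pauly.
On the algebraic structure of Weihrauch degrees.
\emph{Logical Methods in Computer Science} 14(4), 2018.

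\bibitem{KP}
T.~Kihara and A.~Pauly.
Convex choice, finite choice and sorting.
arXiv:1905.03190, 2019.
Extended abstract: Finite choice, convex choice and sorting,
in \emph{TAMC 2019}, pp.~378--393.

\bibitem{LP}
S.~Le Roux and A.~Pauly.
Finite choice, convex choice and finding roots.
\emph{Logical Methods in Computer Science} 11(4:6), 2015.

\bibitem{NP}
E.~Neumann and A.~Pauly.
A topological view on algebraic computation models.
\emph{Journal of Complexity} 44, 2018. arXiv:1602.08004.

\bibitem{P}
A.~Pauly.
On the topological aspects of the theory of represented spaces.
\emph{Computability} 5(2):159--180, 2016.

\bibitem{PdB}
A.~Pauly and M.~de Brecht.
Non-deterministic computation and the Jayne--Rogers theorem.
arXiv:1404.0079, 2014.

\end{thebibliography}

\end{document}
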